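\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{coro}[tm]{Corollary}
\newtheorem{lem}[tm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Evolution of slow dispersal among arbitrarily many competitors
in heterogeneous environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ populations which compete in a heterogeneous habitat and differ
only in their diffusion rates. Dockery, Hutson, Mischaikow and Pernarowski
conjectured in 1998 that the slowest one excludes all the others. We prove this,
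for every $N$ and every choice of diffusion rates, in all environments whose
growth rate varies gently enough. In every environment with a positive growth
rate we prove it up to a constant factor: the slowest population wins whenever
it is $K$ times slower than the rest, where $K$ depends only on the environment.
A weaker statement holds in environments with sinks. The main tool is an entropy
identity for the Laplace transform of the community with respect to the
diffusion rate.
\end{abstract}

\section{Introduction}

The subject of this paper is the global dynamics of the competition system
\begin{equation}\label{main}
\begin{cases}
\partial_tu_j=d_j\Delta u_j+u_j\big(a(x)-\sum_{i=1}^Nu_i\big)
 & x\in\Om,\ t>0,\ 1\le j\le N,\\
\partial_\nu u_j=0 & x\in\partial\Om,\ t>0,\\
u_j(x,0)=u_{j,0}(x) & x\in\Om,
\end{cases}
\end{equation}
where $N\ge2$, $0<d_1<d_2<\dots<d_N$, and $\Om\subset\mathbb R^n$ is a bounded
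smooth domain with outward normal $\nu$. Here $u_j$ is the density of a
population that moves at random with rate $d_j$. All populations have the same
growth rate $a\in C^\alpha(\overline\Om)$, which is always assumed to be
non-constant. The set where $a<0$ is called the sink. The initial data are
continuous and non-negative, and $u_{1,0}\not\equiv0$ unless stated otherwise.

A single population with diffusion rate $d$ converges to $\theta_d$, the largest
non-negative solution of
\begin{equation}\label{logistic}
d\Delta\theta+\theta(a-\theta)=0\ \text{ in }\Om,\qquad
\partial_\nu\theta=0\ \text{ on }\partial\Om;
\end{equation}
see \cite{CC}. Hastings \cite{Has} found that such a population can be invaded
only by slower ones. Dockery, Hutson, Mischaikow and Pernarowski \cite{DHMP}
showed that \eqref{main} has no steady state with two or more populations
present, and that $(\theta_{d_1},0,\dots,0)$ is its only stable steady state.
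For $N=2$ they proved that every solution satisfies
\begin{equation}\label{win}
\lim_{t\to\infty}(u_1,\dots,u_N)(\cdot,t)=(\theta_{d_1},0,\dots,0)
\quad\text{uniformly on }\overline\Om,
\end{equation}
and they conjectured that \eqref{win} holds for all $N$.

For $N\ge3$ the system is no longer monotone. Moreover, the community could
produce its own oscillations, and an oscillating environment can favor fast
dispersal \cite{HMP}. The closest earlier results restrict the diffusion rates.
Cantrell and Lam \cite{CL} proved \eqref{win} when the rates cluster tightly
around one or two given values, and Lam and Lou \cite{LL} proved it when all
rates are large. Both works use the principal Floquet bundle. Related systems
with advection are studied in \cite{HZ}. To our knowledge, there has been no
environment for which \eqref{win} was known for all diffusion rates, even with
$N=3$.

Our starting point is the work of Lou and Salako \cite{LS} on the limiting case
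$N=2$, $d_1=0$. They showed that a non-diffusing population which occupies the
favorable habitat wins if there is a sink, whereas coexistence is possible if
$a>0$. Indeed, for $d_1=0$ and $a>0$ there is a continuum of steady states
$(a-c_2-\dots-c_N,c_2,\dots,c_N)$. This shows why estimates that are uniform in
the rates are delicate: selection becomes arbitrarily weak as $d_1\to0$, as well
as when $d_2\to d_1$.

Our first result proves the conjecture in full for an open set of environments.

\begin{tm}\label{T1}
There is $\ep_*>0$, depending only on $\Om$, with the following property. If
$a\in C^1(\overline\Om)$ is positive and
\begin{equation}\label{gentle}
|\nabla a|\le\ep_*\,a\quad\text{on }\overline\Om,
\end{equation}
then \eqref{win} holds for every $N$, all diffusion rates $0<d_1<\dots<d_N$ and
all initial data with $u_{1,0}\not\equiv0$.
\end{tm}

Let $\Theta_i$ be the steady state whose only non-zero component is
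$u_i=\theta_{d_i}$, and let $\Theta_{N+1}=0$. A second conjecture of
\cite{DHMP}, see \cite[Conjecture 2]{CL}, is that these states form a Morse
decomposition of the global attractor. It holds in the same environments.

\begin{coro}\label{C1}
Under the assumptions of Theorem {\rm\ref{T1}}, every bounded non-negative
solution that is defined for all $t\in\mathbb R$ and is not stationary tends to
some $\Theta_j$ as $t\to-\infty$ and to some $\Theta_i$ with $i<j$ as
$t\to\infty$.
\end{coro}

The next result needs no smallness assumption. It says that in every positive
environment the conjecture is true up to a constant factor.

\begin{tm}\label{T2}
Suppose that $a>0$ on $\overline\Om$. There is $K=K(a,\Om)$ such that
\eqref{win} holds for every $N$ and all initial data with $u_{1,0}\not\equiv0$,
provided that $d_2\ge Kd_1$.
\end{tm}

In environments with sinks we need a lower bound on the rate of the losing
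population, but other populations may have any rates.

\begin{tm}\label{T3}
Suppose that $a$ changes sign, and let $\underline d>0$. There is
$K=K(a,\Om,\underline d)$ such that every $u_j$ with
$d_j\ge\max\{\underline d,Kd_1\}$ tends to zero uniformly and exponentially
fast. In particular, \eqref{win} holds if $d_2\ge\max\{\underline d,Kd_1\}$.
\end{tm}

In biological terms, a mild heterogeneity always selects the slowest disperser,
whatever the size and composition of the community. A strong heterogeneity
selects it if it is slower than the others by a fixed factor. In particular, the
coexistence found in \cite{LS} disappears as soon as the sedentary population
moves a little, however many competitors it has.

We use a relative entropy of Volterra--Goh type \cite{Goh}. Such functionals
have been applied to dispersal models in \cite{CCL,NSW,SX}, and the identity for
$\int_\Om\ln u$ is used in \cite[Section 5]{LS}. For \eqref{main} the derivative
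of this entropy contains a term of indefinite sign. The new step is to control
that term through the Laplace transform $\sum_je^{-\sigma d_j}u_j$. It solves a
closed equation, and the troublesome cross terms between different species
become a derivative in $\sigma$. This is a nonlinear counterpart of the
classical formula $(d_i+d_j)^{-1}=\int_0^\infty e^{-\sigma(d_i+d_j)}d\sigma$ used
to solve Lyapunov's matrix equation.

\section{Preliminaries}

Solutions of \eqref{main} are global, classical and bounded, by comparison with
the logistic equation. We discard the populations with zero initial data, so
that $u_j>0$ on $\overline\Om\times(0,\infty)$. For $c>0$, the substitution
\begin{equation}\label{scale}
(u_j,\,a,\,d_j,\,t)\mapsto(u_j/c,\ a/c,\ d_j/c,\ ct)
\end{equation}
preserves the form of \eqref{main}. Throughout the paper we write
\[
d=d_1,\qquad \rho_j=\frac{d_j}{d},\qquad U=\sum_{j=1}^Nu_j,\qquad h=a-U,\qquad
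w=\nabla\ln u_1,
\]
so that
\begin{equation}\label{logu}
\partial_t\ln u_1=h+d(\dv w+|w|^2).
\end{equation}
When $\theta=\theta_{d}$ is positive, we also set
\[
b=\nabla\ln\theta,\qquad k=\theta-U,\qquad z=\ln\frac{u_1}{\theta},\qquad
\xi=\nabla z=w-b.
\]
Since $a$ is non-constant, $b\not\equiv0$.

For $T>1$ we abbreviate $\int_1^T\!\int_\Om\cdot\;dx\,dt$ by $\iint$. Constants
denoted by $C$ never depend on $N$, the diffusion rates, the solution or $T$.
The symbol $O(1)$ denotes a quantity whose bound may depend on the system and
the solution, but not on $T$ or on the auxiliary objects $f,\tau,c_j$
introduced below.

\begin{lem}\label{Ltheta}
Suppose that $a>0$ on $\overline\Om$. Then $\min a\le\theta_d\le\max a$, and the
following hold.
\begin{itemize}
\item[\rm(i)] $d\|\nabla\theta_d\|_\infty^2\to0$ as $d\to0$.
\item[\rm(ii)] There are $\ep_1,C>0$, depending only on $\Om$, such that if
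$a\in C^1(\overline\Om)$ and $|\nabla a|\le\ep a$ with $\ep\le\ep_1$, then
$(1+d/\min\theta_d)\|\nabla\ln\theta_d\|_\infty^2\le C\ep^2$ for all $d>0$.
\end{itemize}
\end{lem}

\begin{proof}
The bounds on $\theta=\theta_d$ follow from the maximum principle.

(i) Given a small $\gamma>0$, take a smooth $\phi$ with $\partial_\nu\phi=0$ and
$\|\phi-a\|_\infty\le\gamma$. For small $d$ the functions $\phi\pm2\gamma$ are a
super- and a sub-solution of \eqref{logistic}. Hence $f=\theta-\phi$ satisfies
$\|f\|_\infty+d\|\Delta f\|_\infty\le C\gamma$ for small $d$. The resolvent
estimate for the Neumann Laplacian \cite{Ste} states that
$\sqrt d\,\|\nabla f\|_\infty\le C(\|f\|_\infty+d\|\Delta f\|_\infty)$ for small
$d$. This gives (i).

(ii) By \eqref{scale} and approximation, we may assume that $\min a=1$ and that
$a$ is smooth. Then $1\le a,\theta\le1+C\ep\le4/3$. So
$|\Delta\theta|\le C\ep/d$, and elliptic estimates give
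$|\nabla\theta|\le C\ep/d$. This suffices when $d$ is bounded below.

For small $d$ we use Bernstein's method. The function $P=|\nabla\theta|^2$
satisfies
\[
d\Delta P\ge2(2\theta-a)P-2\theta|\nabla a|\sqrt P\ge P-C\ep\sqrt P
\ \text{ in }\Om,\qquad \partial_\nu P\le C_0P\ \text{ on }\partial\Om,
\]
where $C_0$ depends on the curvature of $\partial\Om$. Fix a smooth $\phi\ge1$
with $\partial_\nu\phi<-C_0\phi$. The maximum of $\phi P$ is then attained at an
interior point, where $\Delta P\le CP$. If $Cd\le1/2$, we get $P\le C\ep^2$ at
that point, and hence everywhere.
\end{proof}

Our basic functional is
\[
\cV(t)=\int_\Om(U-\theta-\theta z)\,dx .
\]
Its integrand is at least $\theta(e^z-1-z)\ge\theta\max\{0,|z|-1\}$. Therefore
\begin{equation}\label{Vpos}
\cV\ge0,\qquad \int_\Om\theta|z|\le\cV+\int_\Om\theta .
\end{equation}

\begin{lem}\label{LV}
If $\theta>0$, then
\begin{equation}\label{Vid}
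\frac1d\cV'=-\int_\Om\Big(\frac{k^2}d+\theta|\xi|^2\Big)
+\int_\Om\theta\,b\cdot\Big(\nabla\frac U\theta-\xi\Big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{main} and \eqref{logu},
\[
\cV'=\int_\Om h(U-\theta)-d\int_\Om\theta(|w|^2-b\cdot w)
=-\int_\Om hk-d\int_\Om\theta(|\xi|^2+b\cdot\xi).
\]
Now $h=k-d\Delta\theta/\theta$, and
$\int_\Om k\Delta\theta/\theta=\int_\Om\nabla\theta\cdot\nabla(U/\theta)$.
\end{proof}

\begin{lem}\label{Lconv}
If $u_j\to0$ uniformly for all $j\ge2$, then \eqref{win} holds. This is the case
if $\theta>0$ and $\int_1^\infty\!\int_\Om u_j|b|^2<\infty$ for all $j\ge2$.
\end{lem}

\begin{proof}
For the first assertion, compare $u_1$ for large $t$ with the logistic equations
with growth rates $a$ and $a-\gamma$, and let $\gamma\to0$. For the second, let
$t_l\to\infty$. By parabolic estimates, a subsequence of $u_j(\cdot,t_l+\cdot)$
converges locally uniformly on $\overline\Om\times\mathbb R$ to a non-negative
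solution of a linear parabolic equation with bounded coefficients. The limit
vanishes on $\{b\ne0\}\times\mathbb R$. By the strong maximum principle it
vanishes identically.
\end{proof}

\section{Entropy identities}

Fix a non-empty set $I\subset\{1,\dots,N\}$, numbers $c_j>0$, and
$0<\lambda\le\min_{j\in I}\rho_j$. For $\sigma\ge0$ define
\begin{equation}\label{W}
W_\sigma=\sum_{j\in I}c_je^{-\sigma(\rho_j-\lambda)}u_j,\qquad
m_\sigma=-\partial_\sigma\ln W_\sigma\ge0,\qquad g_\sigma=\nabla\ln W_\sigma .
\end{equation}
Subscripts $\sigma$, $\tau$, $0$ indicate evaluation, and we often omit $\sigma$.
The functions $m$ and $g$ are weighted averages of the $\rho_j-\lambda$ and of
the $\nabla\ln u_j$. Hence they and $\partial_\sigma g=-\nabla m$ are bounded in
$\sigma$, locally uniformly in $t>0$. This justifies the operations below.

By \eqref{main}, $\partial_tW=d\Delta((\lambda+m)W)+hW$. Equivalently,
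\begin{equation}\label{logW}
\partial_t\ln W=h+d(\dv\Phi+\Phi\cdot g),\qquad
\Phi:=\frac{\nabla((\lambda+m)W)}{W}=(\lambda+m)g-\partial_\sigma g,
\end{equation}
and $\Phi\cdot\nu=0$ on $\partial\Om$.

\begin{lem}\label{Lent}
Take $I=\{1,\dots,N\}$, $c_j=1$ and $\lambda=1$, so that $W_0=U$. For
$0<\beta\le2$ let $Z=\int_0^\infty\beta e^{-\beta\sigma}\ln W_\sigma\,d\sigma$.
Then $\ln u_1\le Z\le\ln U$, and
\[
\frac{d}{dt}\int_\Om Z=\int_\Om h+d\int_\Om\Big\{\frac\beta2|\nabla\ln U|^2
+\int_0^\infty\beta e^{-\beta\sigma}\Big(1-\frac\beta2+m\Big)|g|^2\,d\sigma\Big\}.
\]
\end{lem}

\begin{proof}
We have $u_1\le W_\sigma\le U$ and
$\Phi\cdot g=(1+m)|g|^2-\frac12\partial_\sigma|g|^2$. Integrate \eqref{logW}
against $\beta e^{-\beta\sigma}d\sigma\,dx$, and integrate by parts in $\sigma$.
\end{proof}

Both terms in braces are non-negative, whatever the rates are. The next identity
is a version of Lemma \ref{Lent} that allows weights and truncations.

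\begin{lem}\label{Lrel}
Let $\Gamma\in C^3(\mathbb R)$ have bounded first, second and third derivatives,
and put $G=\Gamma'$ and $H=G-G'$. Let $\varphi(x,t)$ and $\psi(x)$ be $C^1$
functions, and set
\[
y_\sigma=\ln\frac{W_\sigma}{u_1}+\varphi,\quad p=w-\nabla\varphi,\quad
F=\int_0^\infty e^{-\lambda\sigma}\Gamma(y)\,d\sigma,\quad
B=\int_0^\infty e^{-\lambda\sigma}G(y)\,d\sigma .
\]
Then
\begin{equation}\label{rel}
\frac1d\frac{d}{dt}\int_\Om\psi F=\int_\Om(\psi Q-\nabla\psi\cdot J)
+\frac1d\int_\Om\psi B\,\partial_t\varphi,
\end{equation}
where
\begin{align*}
J={}&G(y_0)g_0+\int_0^\infty e^{-\lambda\sigma}H(y)\,m\,g\,d\sigma-Bw,\\
Q={}&\tfrac12H(y_0)|g_0|^2+G'(y_0)\,p\cdot g_0\\
&+\int_0^\infty e^{-\lambda\sigma}m
 \Big[\big(H-\tfrac12H'\big)(y)|g|^2+H'(y)\,p\cdot g\Big]d\sigma\\
&+\frac\lambda2\int_0^\infty e^{-\lambda\sigma}H(y)|g|^2\,d\sigma
 +\nabla B\cdot w-B|w|^2 .
\end{align*}
\end{lem}

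\begin{proof}
By \eqref{logu} and \eqref{logW}, the function $h$ cancels in
\[
\partial_ty=d(\dv\Phi+\Phi\cdot g-\dv w-|w|^2)+\partial_t\varphi .
\]
Multiply by $\psi e^{-\lambda\sigma}G(y)$ and integrate by parts in $x$, using
$\nabla y=g-p$. This gives \eqref{rel} with
\[
J=\int_0^\infty e^{-\lambda\sigma}G\,\Phi\,d\sigma-Bw,\qquad
Q=\int_0^\infty e^{-\lambda\sigma}(Hg+G'p)\cdot\Phi\,d\sigma
+\nabla B\cdot w-B|w|^2 .
\]
Put $\Pi=\frac12H(y)|g|^2+G'(y)\,p\cdot g$. Since $\partial_\sigma y=-m$ and
$H'=G'-G''$,
\begin{align*}
G\,\Phi&=(\lambda-\partial_\sigma)(Gg)+Hmg,\\
(Hg+G'p)\cdot\Phi&=(\lambda-\partial_\sigma)\Pi+\tfrac\lambda2H|g|^2
+m\big[(H-\tfrac12H')|g|^2+H'p\cdot g\big].
\end{align*}
It remains to note that
$\int_0^\infty e^{-\lambda\sigma}(\lambda-\partial_\sigma)\Pi\,d\sigma=\Pi_0$,
and likewise for $Gg$.
\end{proof}

We also record two averaged inequalities. Write
$\langle f\rangle=(T-1)^{-1}\iint f$.

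\begin{lem}\label{Lavg}
For every positive $\phi\in C^1(\overline\Om)$ we have, as $T\to\infty$,
\begin{gather}
\langle h\rangle+d\langle|\nabla\ln U|^2\rangle\le o(1),\label{avg1}\\
\langle h(\phi-U)\rangle\le\frac d4\int_\Om\frac{|\nabla\phi|^2}{\phi}+o(1).
\label{avg2}
\end{gather}
\end{lem}

\begin{proof}
Lemma \ref{Lent} with $\beta=2$ gives \eqref{avg1}, because $Z$ is bounded
above. The function $\int_\Om(\phi\ln u_1-U)$ is also bounded above. Its
derivative is $\int_\Om h(\phi-U)+d\int_\Om(\phi|w|^2-\nabla\phi\cdot w)$, and
\eqref{avg2} follows by completing the square.
\end{proof}

\section{Proof of Theorem \ref{T1}}

By Lemma \ref{Ltheta}(ii), Theorem \ref{T1} is a consequence of the following
result, in which $a$ need not be positive.

\begin{tm}\label{T4}
There is $\ep>0$, depending only on $\Om$, such that \eqref{win} holds whenever
$\theta_{d_1}>0$ and
\begin{equation}\label{small}
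\Big(1+\frac{d_1}{\min\theta_{d_1}}\Big)
\|\nabla\ln\theta_{d_1}\|_\infty^2\le\ep^2 .
\end{equation}
\end{tm}

In this section $C$ depends only on $\Om$, and $\ep$ is small. By \eqref{scale}
we may assume that $\min\theta=1$. Then
\begin{equation}\label{norm}
1\le\theta\le1+C\ep\le2,\qquad |b|\le\ep,\qquad d|b|^2\le\ep^2 .
\end{equation}
Let $W,m,g$ be as in Lemma \ref{Lent}, and define
\[
V_\tau=\frac{W_\tau}{\theta},\qquad \eta_\tau=\nabla\ln V_\tau=g_\tau-b,\qquad
\overline V_\tau=\int_0^\infty e^{-\sigma}V_{\tau+\sigma}\,d\sigma,
\]
\[
X_\tau=V_\tau-\overline V_\tau
=\sum_{j\ge2}\Big(1-\frac1{\rho_j}\Big)e^{-\tau(\rho_j-1)}\frac{u_j}\theta,
\qquad X=X_0 .
\]
We have $V_0=1-k/\theta$, and $1-e^{-\tau(\rho-1)}\le(1+\tau)(1-1/\rho)$ for
$\rho\ge1$. Hence
\begin{equation}\label{elem}
0\le X_\tau\le X,\qquad X,\,V_\tau,\,\overline V_\tau\le1+|k|,\qquad
|1-V_\tau|,\ |1-\overline V_\tau|\le|k|+(2+\tau)X .
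\end{equation}
In particular $X^2\le2X+k^2$. Our aim is to bound, uniformly in $T$, the
quantity
\[
\cA=\frac{\cV(T)}d+\iint E,\qquad\text{where }\ E=\frac{k^2}d+|\xi|^2+X|b|^2 .
\]
By \eqref{norm},
\begin{equation}\label{bE}
|b|^2k^2\le\ep^2E,\qquad |b|^2X^2\le2E .
\end{equation}

We need two auxiliary quantities. The first is quadratic in the gradients:
\[
\cD=\iint D,\qquad
D=|\eta_0|^2+\int_0^\infty e^{-\sigma/2}
\big(|\eta_\sigma|^2+m_\sigma|g_\sigma|^2\big)d\sigma .
\]
The second collects terms that are linear in the gradients. For
$f\in C([1,\max\theta])$ put
\[
\ell_\tau(f)=\iint f(\theta)\,b\cdot(\nabla V_\tau-\xi),\qquad
\cM_\tau=\sup_{|f|\le1}|\ell_\tau(f)|,\qquad
\cM=\cM_0+\int_0^\infty e^{-\tau/2}\cM_\tau\,d\tau .
\]
All these quantities are finite for each $T$.

\begin{lem}\label{LD}
It holds that $\cD\le C(\cA+\cM)+O(1)$.
\end{lem}

\begin{proof}
Let $\pi$ be the probability measure
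$\frac14\delta_0+\frac38e^{-\sigma/2}d\sigma$ on $[0,\infty)$. Lemma \ref{Lent}
with $\beta=1/2$ and \eqref{logu} give
\[
\frac1d\frac d{dt}\int_\Om(Z-\ln u_1)=\int_\Om\Big\{
\int\big(|\eta_\sigma|^2+2b\cdot(\eta_\sigma-\xi)\big)d\pi(\sigma)
+\frac12\int_0^\infty e^{-\sigma/2}m|g|^2d\sigma-|\xi|^2\Big\}.
\]
Write $\eta_\sigma=\nabla V_\sigma+(1-V_\sigma)\eta_\sigma$. By \eqref{elem} and
\eqref{bE},
\[
2b\cdot(\eta_\sigma-\xi)\ge2b\cdot(\nabla V_\sigma-\xi)
-\tfrac12|\eta_\sigma|^2-C(1+\sigma)^2E .
\]
Moreover $0\le Z-\ln u_1\le\ln V_0-z\le V_0-1-z$, so that
$0\le\int_\Om(Z-\ln u_1)\le\cV$. Integration over $[1,T]$ proves the lemma.
\end{proof}

The next lemma is the main step. It replaces each linear term by a quadratic
one, with an error that carries a factor $\ep$. Set
\[
D_\tau=|\eta_\tau|^2+\int_0^\infty e^{-\sigma}
\big(|\eta_{\tau+\sigma}|^2+m_{\tau+\sigma}|g_{\tau+\sigma}|^2\big)d\sigma .
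\]

\begin{lem}\label{Lcor}
For all $\tau\ge0$ and $|f|\le1$,
\begin{multline*}
\Big|\ell_\tau(f)+\iint f(\theta)
\big(X_\tau|b|^2+(1-\overline V_\tau)\,b\cdot\xi\big)\Big|\\
\le C\ep\Big((1+\tau)^2\cA+\cD+\iint D_\tau
+\int_0^\infty e^{-\sigma}\cM_{\tau+\sigma}\,d\sigma\Big)+O(1).
\end{multline*}
\end{lem}

\begin{proof}
The left-hand side equals $|\iint f(\theta)\,b\cdot J^*|$, where
\[
J^*=\nabla V_\tau+X_\tau b-\overline V_\tau\xi .
\]

\emph{Step 1. Choice of the functional.} Fix a smooth $\Gamma$ which equals
$e^y$ for $y\le2$ and is constant for $y\ge3$. Then $H$ is supported in $[2,3]$.
We apply Lemma \ref{Lrel} with $\lambda=1$ to $\sigma\mapsto W_{\tau+\sigma}$,
that is, with $c_j=e^{-\tau(\rho_j-1)}$, and with
\[
\varphi(t)=-\frac{\cV(t)}{\int_\Om\theta},\qquad
\psi=\theta\int_1^\theta\frac{f(r)}{r^2}\,dr .
\]
Then $p=w=b+\xi$, $|F|+|B|\le C$, $|\psi|\le C\ep$ and
$\nabla\psi=(\psi+f(\theta))b$. Furthermore $y_\sigma=\ln V_{\tau+\sigma}-s$,
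where
\[
s=z-\varphi=z-\frac{\int_\Om\theta z}{\int_\Om\theta}
-\frac{\int_\Om k}{\int_\Om\theta}.
\]
Put
\[
\omega=|s|+|k|,\qquad P=|\xi|+\sqrt{D_\tau}+(1+\tau)X|b|+\omega|b| .
\]
The Poincar\'e inequality gives $\|\omega\|_2\le C(\|\xi\|_2+\|k\|_2)$. Thus, by
\eqref{norm} and \eqref{bE},
\begin{equation}\label{omega}
\int_\Om|b|^2\omega^2\le C\ep^2\int_\Om E,\qquad
\int_\Om P^2\le C\int_\Om\big((1+\tau)^2E+D_\tau\big).
\end{equation}

\emph{Step 2. Pointwise estimates.} We claim that
\begin{equation}\label{point}
|J-J^*|\le C\omega P,\quad
\big|Q-b\cdot J-b\cdot(\nabla\overline V_\tau-\xi)\big|\le CP^2,\quad
|\nabla B|+|b||B-1|\le CP .
\end{equation}
Since $\nabla B=\int_0^\infty e^{-\sigma}G'(y)(\eta_{\tau+\sigma}-\xi)\,d\sigma$,
we have $|\nabla B|\le CP$ everywhere. By \eqref{elem}, we also have
\begin{equation}\label{crude}
|J^*|+|\nabla\overline V_\tau|\le C(1+\omega)P .
\end{equation}

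Suppose first that $\omega<1$. Then $y_\sigma\le\ln2+1<2$ for all $\sigma$, so
$G=G'=e^y$ and $H=H'=0$. The formulas of Lemma \ref{Lrel} reduce to
\[
B=e^{-s}\overline V_\tau,\quad
\nabla B=e^{-s}(\nabla\overline V_\tau-\overline V_\tau\xi),\quad
J=e^{-s}J^*,\quad Q=(J+\nabla B)\cdot(b+\xi).
\]
As $|e^{-s}-1|\le C\omega$, the first and third estimates in \eqref{point}
follow from \eqref{elem} and \eqref{crude}. The second follows from
$|\xi\cdot(J+\nabla B)|\le CP^2$ and
\[
\big|b\cdot(\nabla B-\nabla\overline V_\tau+\xi)\big|
\le C|b|\omega P+|b||1-\overline V_\tau||\xi|\le CP^2 .
\]

Suppose next that $\omega\ge1$. Then $|b|\le P$, and so
\[
|w|^2+|g_\tau|^2+\int_0^\infty e^{-\sigma}(1+m_{\tau+\sigma})
|g_{\tau+\sigma}|^2d\sigma\le CP^2 .
\]
Since $\partial_\sigma y=-m_{\tau+\sigma}$, we have
$\int_0^\infty(H^2+H'^2)(y)\,m_{\tau+\sigma}\,d\sigma\le C$. The
Cauchy--Schwarz inequality now gives $|J|\le CP$ and $|Q|\le CP^2$. Together
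with \eqref{crude} and $\omega|b|\le P$, this proves \eqref{point}.

By \eqref{omega} and \eqref{point},
\begin{equation}\label{bulk}
\Big|\int_\Om\Big(\psi Q-\nabla\psi\cdot J+f(\theta)\,b\cdot J^*
-\psi\,b\cdot(\nabla\overline V_\tau-\xi)\Big)\Big|\le C\ep\int_\Om(E+P^2).
\end{equation}
Since $\psi$ is a function of $\theta$ bounded by $C\ep$,
\begin{equation}\label{lin}
\Big|\iint\psi\,b\cdot(\nabla\overline V_\tau-\xi)\Big|
\le C\ep\int_0^\infty e^{-\sigma}\cM_{\tau+\sigma}\,d\sigma .
\end{equation}

\emph{Step 3. The last term of \eqref{rel}.} Split it as
$d^{-1}\varphi'\int_\Om\psi+d^{-1}\varphi'\int_\Om\psi(B-1)$. The time integral
of the first part is at most $C\ep\cA+O(1)$ in absolute value. For the second
part, \eqref{Vid}, \eqref{bE} and $|\nabla V_0|\le(1+|k|)|\eta_0|$ give
\[
\frac{|\varphi'|}d\le C\int_\Om(E+D)+C\|b\|_2\Big(\int_\Om(E+D)\Big)^{1/2}.
\]
Let $\mu\le C$ be the mean of $|B-1|$ over $\Om$. By \eqref{point} and the
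Poincar\'e inequality,
\[
\mu\|b\|_2\le\|b(B-1)\|_2+\|b\|_\infty\big\||B-1|-\mu\big\|_2\le C\|P\|_2 .
\]
Hence
\begin{equation}\label{mod}
\Big|\frac{\varphi'}d\int_\Om\psi(B-1)\Big|\le C\ep\int_\Om(E+D+P^2).
\end{equation}
Now integrate \eqref{rel} over $[1,T]$. The left-hand side is $O(1)$ because $F$
is bounded. The lemma follows from \eqref{omega}, \eqref{bulk}, \eqref{lin} and
\eqref{mod}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T4}}]
By \eqref{elem} and \eqref{bE},
$\big|X_\tau|b|^2+(1-\overline V_\tau)b\cdot\xi\big|\le C(1+\tau)E$. So Lemma
\ref{Lcor} yields
\[
\cM_\tau\le C(1+\tau)^2\cA+C\ep\Big(\cD+\iint D_\tau
+\int_0^\infty e^{-\sigma}\cM_{\tau+\sigma}\,d\sigma\Big)+O(1).
\]
For every function $q\ge0$,
\[
\int_0^\infty e^{-\tau/2}\int_0^\infty e^{-\sigma}q(\tau+\sigma)\,d\sigma\,d\tau
\le2\int_0^\infty e^{-\sigma/2}q(\sigma)\,d\sigma .
\]
In particular $D_0+\int_0^\infty e^{-\tau/2}D_\tau\,d\tau\le4D$, and we obtain
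$\cM\le C\cA+C\ep(\cD+\cM)+O(1)$. For small $\ep$, this and Lemma \ref{LD} give
\begin{equation}\label{MD}
\cM+\cD\le C\cA+O(1).
\end{equation}

Next, integrate \eqref{Vid}. Its last term becomes $2\ell_0(f)$ with
$f(r)=r/2$. By Lemma \ref{Lcor} and \eqref{MD},
\[
\frac{\cV(T)}d+\iint\Big(\frac{k^2}d
+\theta\big(|\xi|^2+X|b|^2+(1-\overline V_0)\,b\cdot\xi\big)\Big)
\le C\ep\cA+O(1).
\]
Since $1-\overline V_0=k/\theta+X\le1$, we have
$|1-\overline V_0|\le|k|+\min\{1,X\}\le|k|+\sqrt X$. Therefore
\[
\theta\,|(1-\overline V_0)\,b\cdot\xi|
\le\frac\theta2\big(|\xi|^2+X|b|^2\big)+\ep\Big(\frac{k^2}d+|\xi|^2\Big).
\]
It follows that $(\frac12-\ep)\cA\le C\ep\cA+O(1)$. If $\ep$ is small in terms
of $\Om$, then $\cA$ stays bounded as $T\to\infty$. Thus
$\int_1^\infty\!\int_\Om X|b|^2<\infty$. Since $\rho_j>1$ for $j\ge2$, Lemma
\ref{Lconv} gives \eqref{win}.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{C1}}]
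We argue as Cantrell and Lam \cite{CL} did for $N=3$. Apply Theorem \ref{T1} to
the populations that are present. It shows that each non-zero solution converges
to $\Theta_i$, where $i$ is the least index with $u_i\not\equiv0$. If such a
solution is entire, is not stationary and tends to $\Theta_j$ as $t\to-\infty$,
then $j\ge i$. In fact $j>i$, because $\Theta_i$ is stable when
$u_1=\dots=u_{i-1}=0$. So there is no cycle of steady states.

Each $\Theta_i$ is an isolated invariant set in the non-negative cone. Indeed,
let $U_i$ be the total density of $\Theta_i$. For $l\ne i$ the principal
eigenvalue of $d_l\Delta+a-U_i$ is non-zero \cite{DHMP}. Testing with the
principal eigenfunction shows that an entire solution which stays close to
$\Theta_i$ has $u_l\equiv0$ for $l\ne i$, and so it equals $\Theta_i$.

By \cite[Theorem 3.2 and Remark 4.6]{HSZ}, if every orbit converges, the steady
states are isolated invariant sets, and they form no cycle, then every compact
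internally chain transitive set is a steady state. This applies to
$\alpha$-limit sets.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We treat small $d_1$ first. By \eqref{scale} we may assume that $\min a=1$, and
we put $M=\max a$. By Lemma \ref{Ltheta}(i), there is $d_0>0$ such that
$d|b|^2\le1/2$ for $d\le d_0$. Until the end of Lemma \ref{Lfar} we assume that
$d\le d_0$, and $C$ depends only on $M$ and on the parameters shown as
subscripts.

Let $R=\sum_{j\ge2}u_j$ and $v=u_1/\theta$. In this section we redefine
\[
E=\frac{k^2}d+|\xi|^2+R|b|^2,\qquad \cA=\frac{\cV(T)}d+\iint E,\qquad
\cM=\sup\iint f(\theta)\,b\cdot\nabla\sum_{j\ge2}c_ju_j,
\]
where the supremum is over $f\in C([1,M])$ with $|f|\le1$ and over
$c_j\in(0,1]$. Since $k+R=\theta(1-v)\le\theta$, we have $R\le\theta+|k|$ and
$R^2\le2\theta R+k^2$. Hence
\begin{equation}\label{S}
|b|^2S\le CE,\qquad\text{where }\ S=R+R^2+(1-v)^2 .
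\end{equation}
Identity \eqref{Vid} can be written as
\[
\frac1d\cV'=-\int_\Om\Big(\frac{k^2}d+\theta|\xi|^2+(k+R)\,b\cdot\xi+R|b|^2\Big)
+\int_\Om b\cdot\nabla R .
\]
We have $|k+R|\le|k|+\sqrt{\theta R}$ and
$|k||b||\xi|\le\frac{k^2}{2d}+\frac14|\xi|^2$. So the first integrand is at
least $E/4$, and
\begin{equation}\label{AM}
\cA\le4\cM+O(1).
\end{equation}

\begin{lem}\label{Lfar}
There is $K_0=K_0(M)$ such that $\cM\le\frac18\cA+O(1)$ if $\rho_2\ge K_0$.
\end{lem}

\begin{proof}
We use three parameters, $\delta\in(0,1/5)$, $\Lambda\ge2(1+\ln M)$ and
$\lambda\ge4$, which will be chosen in this order. We assume that
$\rho_2\ge\lambda$.

\emph{Step 1. Choice of the functional.} Take a smooth function $H$ such that
\[
H(y)=\delta e^{3y/2}\ \text{ for }y\le0,\qquad
0\le H'\le\min\{\tfrac32H,\,2\delta\},
\]
and such that $H$ equals a constant in $[1/\delta,2/\delta]$ for $y\ge L$, where
$L=L(\delta)$ is large. Define
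\[
G(y)=e^y\int_y^\infty e^{-s}H(s)\,ds,\qquad \Gamma(y)=\int_{-\infty}^yG,\qquad
A=\int_{\mathbb R}e^{-s}H'(s)\,ds\in[3\delta,5\delta].
\]
Then $G-G'=H$, and $G'(y)=e^y\int_y^\infty e^{-s}H'(s)\,ds=Ae^yq(y)$, where
\[
0\le q\le1,\qquad 1-q(y)\le e^{y/2},\qquad q(y)=0\ \text{ for }y\ge L .
\]
We have $G'\le5\delta\min\{e^y,1\}$ and
$\int_0^\infty H'^2/H\le2\delta\ln(2/\delta^2)$. Consequently
\begin{equation}\label{GH}
\frac{G'^2}H\le25\delta,\qquad
\int_{-\infty}^y\frac{H'^2}H\le C\sqrt\delta\,\min\{e^y,1\},\qquad
G+G'\le C_\delta\min\{e^y,1\}.
\end{equation}

Fix $f$ and $c_j$ as in the definition of $\cM$, and let $W$ be given by
\eqref{W} with $I=\{2,\dots,N\}$. Put $\chi=\int_1^\theta f(s)s^{-1}ds$ and
$\kappa=(\Lambda-\chi)/A$. Then $\nabla\chi=f(\theta)b$,
$\Lambda/2\le\Lambda-\chi\le2\Lambda$ and $\kappa\ge1$. We apply Lemma
\ref{Lrel} with $\psi=1$ and $\varphi=\ln(\kappa\theta)$. With $r=W/v$, this
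gives
\[
e^y=\kappa r,\qquad G'(y)=(\Lambda-\chi)\,rq(y),\qquad
p=\xi+\frac{f(\theta)b}{\Lambda-\chi}.
\]

\emph{Step 2. Comparison of $rq(y)g$ with $\nabla W$.} Since $W\le R$,
considering the cases $v\ge1/2$ and $v<1/2$ shows that
\begin{equation}\label{minr}
\min\{r,1\}\le4S,\qquad\text{and so}\qquad \min\{e^y,1\}\le C_\delta\Lambda S .
\end{equation}
We claim that $r^2(v-q)^2\le(\delta+C_\delta/\Lambda)SH$. If $y\ge L$, then
$q=0$, $rv\le R$ and $H\ge1/\delta$, and the claim is clear. If $y\le L$, then
$1/H\le C_\delta e^{-3y/2}$ and $r=e^y/\kappa\le C_\delta/\Lambda$. Thus
\[
\frac{r^2(v-1)^2}H\le\frac{C_\delta}{\Lambda^2}S,\qquad
\frac{r^2(1-q)^2}H\le C_\delta\,r\,\frac{e^{y/2}}\kappa
\le\frac{C_\delta}\Lambda\min\{r,1\},
\]
and the claim follows from \eqref{minr}. As $\nabla W=rvg$, we deduce from
\eqref{S} that, for every $\sigma\ge0$,
\begin{equation}\label{key}
|b|^2\,|\nabla W-rq(y)g|^2\le
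\Big(C\delta+\frac{C_\delta}\Lambda\Big)E\cdot H(y)|g|^2 .
\end{equation}

\emph{Step 3. A lower bound for $Q$.} Let $Q_1,Q_2,Q_3$ be the three lines in
the formula for $Q$. By \eqref{GH}, \eqref{key} and Young's inequality,
\begin{align*}
Q_1&=\tfrac12H(y_0)|g_0|^2+G'(y_0)\,\xi\cdot g_0
+f(\theta)\,b\cdot r_0q(y_0)g_0\\
&\ge f(\theta)\,b\cdot\nabla W_0-\Big(C\delta+\frac{C_\delta}\Lambda\Big)E .
\end{align*}
Next, $H-\frac12H'\ge\frac14H$ and $m\,d\sigma=-dy$. Since
$|p|^2\le2|\xi|^2+8|b|^2/\Lambda^2$, the bounds \eqref{S}, \eqref{GH} and
\eqref{minr} give
\[
Q_2\ge-|p|^2\int_{-\infty}^{y_0}\frac{H'^2}H
\ge-\Big(C\sqrt\delta+\frac{C_\delta}\Lambda\Big)E .
\]
Finally,
\[
Q_3=\int_0^\infty e^{-\lambda\sigma}\Big[\frac\lambda2H|g|^2+G'g\cdot b
+G'g\cdot\xi-G'p\cdot w-G|w|^2\Big]d\sigma .
\]
By \eqref{key},
$G'g\cdot b\ge(\Lambda-\chi)\,b\cdot\nabla W-H|g|^2-C_{\delta,\Lambda}E$. By
\eqref{GH}, $G'g\cdot\xi\ge-H|g|^2-CE$. The last two terms are bounded in
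absolute value by $C(G+G')(|\xi|^2+|b|^2)\le C_{\delta,\Lambda}E$. As
$\lambda\ge4$, we get
\[
Q_3\ge\int_0^\infty e^{-\lambda\sigma}(\Lambda-\chi)\,b\cdot\nabla W_\sigma\,
d\sigma-\frac{C_{\delta,\Lambda}}\lambda E .
\]
Both $(\Lambda-\chi)/(2\Lambda)$, with either sign, and $W_\sigma$ are
admissible in the definition of $\cM$. Hence
$\iint Q_3\ge-(2\Lambda\cM+C_{\delta,\Lambda}\cA)/\lambda$.

\emph{Step 4. Conclusion.} We have $0\le\Gamma(y)\le C_\delta(1+y_+)$ and
$y\le\ln(\kappa R)-z$, where $R$ is bounded. Thus
$0\le F\le C_\delta|z|/\lambda+O(1)$. By \eqref{rel} and \eqref{Vpos},
$\iint Q\le C_\delta\cA/\lambda+O(1)$. Combine this with Step 3 and take the
supremum over $f$ and $c_j$. We find that
\[
\cM\le\Big(C\sqrt\delta+\frac{C_\delta}\Lambda
+\frac{C_{\delta,\Lambda}}\lambda\Big)\cA+\frac{2\Lambda}\lambda\cM+O(1).
\]
Choose $\delta$ small, then $\Lambda$ large, and then $K_0=\lambda$ large.
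\end{proof}

When $d_1$ is bounded below, a direct argument works in every environment.

\begin{prop}\label{Plarge}
Let $a$ be any non-constant function in $C^\alpha(\overline\Om)$ and let
$d_0>0$. There is $K_1=K_1(a,\Om,d_0)$ such that, if $d_1\ge d_0$, then every
$u_j$ with $d_j\ge K_1d_1$ tends to zero uniformly and exponentially fast.
\end{prop}

\begin{proof}
Constants now depend on $a$, $\Om$ and $d_0$. Let $\mu$ be the infimum of
$\int_\Om\big((a-f)^2+|\nabla\ln f|^2\big)$ over positive
$f\in C^1(\overline\Om)$. If $\mu$ were zero, a minimizing sequence would
converge to $a$ in $L^2$ with gradients tending to zero in $L^1$, and $a$ would
be constant. So $\mu>0$.

Choose $\tilde a\in C^1(\overline\Om)$ with $\|\tilde a-a\|_2^2\le\mu/4$. Apply
\eqref{avg2} with $\phi=\tilde a+C_1d$, where $C_1$ is so large that
$\phi\ge C_1d/2$ and $\|\nabla\tilde a\|_2^2\le C_1\mu/4$. Since
$\phi-U=h+(\tilde a-a)+C_1d$, this gives
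\[
\langle h^2\rangle+2C_1d\langle h\rangle\le\mu/2+o(1).
\]
Add \eqref{avg1} divided by $d$, and use
$\langle h^2+|\nabla\ln U|^2\rangle\ge\mu$. We obtain
$(2C_1d+1/d)\langle h\rangle\le-\mu/2+o(1)$, and hence
$\langle h\rangle\le-c/d+o(1)$ with $c>0$.

Integrating \eqref{main} shows that $\int_\Om U\le2|\Om|\|a\|_\infty$ for large
$t$. The Neumann heat kernel is bounded for times at least $d_0$, so
\begin{equation}\label{smooth}
\|u_j(\cdot,t+1)\|_\infty\le C\|u_j(\cdot,t)\|_1 .
\end{equation}
Summing over $j$, we get $\|h\|_\infty\le C$ for large $t$. Denote spatial means
by a bar. By the Poincar\'e inequality,
\[
\int_\Om(h-\bar h)u_j^2=\int_\Om(h-\bar h)(u_j^2-\bar u_j^2)
\le C\|\nabla u_j\|_2\|u_j\|_2
\le d_j\|\nabla u_j\|_2^2+\frac C{d_j}\|u_j\|_2^2 .
\]
Therefore $\frac d{dt}\ln\|u_j\|_2\le\bar h+C/d_j$ for large $t$, and
\[
\limsup_{T\to\infty}\frac1T\ln\|u_j(\cdot,T)\|_2
\le-\frac c{|\Om|\,d_1}+\frac C{d_j}.
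\]
This is negative if $d_j/d_1$ is large. The decay is uniform by \eqref{smooth}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T2}}]
Let $K=\max\{K_0,K_1\}$ and $d_2\ge Kd_1$. If $d_1\le d_0$, then \eqref{AM} and
Lemma \ref{Lfar} show that $\cA$ stays bounded as $T\to\infty$. Hence
$\int_1^\infty\!\int_\Om R|b|^2<\infty$. If $d_1\ge d_0$, then $u_j\to0$ for all
$j\ge2$ by Proposition \ref{Plarge}. In both cases Lemma \ref{Lconv} gives
\eqref{win}.
\end{proof}

\section{Dynamics of solutions of \eqref{main} when $a(x)$ changes sign}

In the presence of a sink, a slow population keeps the total density close to
$a_+$ on average. Every population that is not slow then declines.

\begin{proof}[Proof of Theorem {\rm\ref{T3}}]
By Proposition \ref{Plarge} and Lemma \ref{Lconv}, it suffices to find $d_0>0$
such that $u_j$ decays exponentially whenever $d_1\le d_0$ and
$d_j\ge\underline d$. Constants depend on $a$, $\Om$ and $\underline d$.

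Write $a=a_+-a_-$ and $\zeta=a_+-U$. Then $h=\zeta-a_-$ and
$h\zeta=\zeta^2+a_-U\ge\zeta^2$. Given $\gamma\in(0,1)$, take a positive
$\phi\in C^1(\overline\Om)$ with $\|\phi-a_+\|_2\le\gamma$. Then
$\int_\Om h(\phi-U)\ge\frac12\|\zeta\|_2^2-C\gamma$. By \eqref{avg2}, there is
$d_0=d_0(\gamma)$ such that
\begin{equation}\label{zeta}
\limsup_{T\to\infty}\langle\zeta^2\rangle\le C\gamma\qquad\text{if }d_1\le d_0 .
\end{equation}
Since $a_-\not\equiv0$, there is $\mu>0$ such that
$\int_\Om(\underline d|\nabla u|^2+a_-u^2)\ge2\mu\|u\|_{H^1}^2$ for all
$u\in H^1(\Om)$. Fix $q>\max\{2,n\}$. As $\zeta_+\le\|a\|_\infty$, the Sobolev
inequality gives
\[
\int_\Om\zeta u^2\le C\|\zeta_+\|_q\|u\|_{H^1}^2
\le C\|\zeta\|_2^{2/q}\|u\|_{H^1}^2 .
\]
So there is $\gamma_0>0$ such that $\frac d{dt}\ln\|u_j\|_2\le-\mu$ whenever
$\|\zeta\|_2\le\gamma_0$. At all times this derivative is at most
$\|a\|_\infty$. Hence
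\[
\frac d{dt}\ln\|u_j\|_2\le-\mu+C\|\zeta\|_2^2 .
\]
If $\gamma$ is small, then $\|u_j\|_2$ decays exponentially by \eqref{zeta}. The
decay is uniform by \eqref{smooth}, which holds because $d_j\ge\underline d$.
\end{proof}

We close with the scope of these results. If $\int_\Om a>0$, then
$\|\nabla\theta_d\|_\infty\le C/d$ and $\int_\Om\theta_d\ge\int_\Om a$, so
\eqref{small} holds for all large $d_1$. Thus Theorem \ref{T4} also gives a new
proof of the convergence for fast diffusing communities obtained in \cite{LL}.
For small $d_1$, the factor in Theorem \ref{T2} depends only on the ratio
$\max a/\min a$, and not on the domain or the dimension.

We have not decided the conjecture for strongly varying $a$ when $d_1$ is not
large and $1<d_2/d_1<K$. Nor do we know whether the constant in Theorem \ref{T3}
can be chosen independently of $\underline d$, or whether Theorem \ref{T2}
extends to the borderline case $\min a=0$.

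\end{document}
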